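\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}

\title[First returns and $\alpha$-CF]{First returns of the geodesic flow and
$\alpha$-continued fractions: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnoux and Schmidt showed that, for $0<\alpha\le 1$, a double cover of the
natural extension of the $\alpha$-continued fraction map is a first return map
of the geodesic flow on the modular surface. Their proof compares entropies and
relies on a formula of Kraaikamp, Schmidt and Steiner. We replace this
comparison by an estimate for one $2\times2$ determinant. The entropy formula
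is then a consequence of the construction.
\end{abstract}

\maketitle

\section{Introduction}

Nakada's $\alpha$-continued fractions \cite{Na81} are generated by interval
maps $T_\alpha$, of which $T_1$ is the Gauss map. Luzzi and Marmi \cite{LM}
asked whether every $T_\alpha$ comes from the geodesic flow on the modular
surface $\mathcal M$. Arnoux and Schmidt \cite{AS13} answered this positively
for $0<\alpha\le1$. We give an elementary proof of their theorem.

Let $\cT_\alpha:\Omega_\alpha\to\Omega_\alpha$ be the standard planar extension
of $T_\alpha$; definitions are in Section~\ref{s:back}. Let $\mu$ be the measure
$(1+xy)^{-2}\,dx\,dy$, let $\mu_\alpha$ be its normalized restriction to
$\Omega_\alpha$, and let $h(T_\alpha)$ be the entropy of $T_\alpha$ for the
marginal of $\mu_\alpha$. Kraaikamp, Schmidt and Steiner \cite{KSS} proved that
\begin{equation}\label{e:entropy}
h(T_\alpha)\,\mu(\Omega_\alpha)=\pi^2/6\,.
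\end{equation}
The main theorem of \cite{AS13} says that \eqref{e:entropy} is equivalent to
the existence of a cross section with the two properties below. We prove both
assertions outright, and hence also their equivalence.

\begin{Thm}\label{t:main}
Let $\alpha\in(0,1]$. Then Equation~\eqref{e:entropy} holds, and the geodesic
flow has a cross section $\Sigma_\alpha\subset T^1\mathcal M$ with a map
$\pi_\alpha:\Sigma_\alpha\to\Omega_\alpha$ such that:
\begin{enumerate}
\item $\pi_\alpha$ is two-to-one over almost every point, and it sends the
normalized transverse measure induced by Liouville measure to $\mu_\alpha$;
\item the first return map $\Phi_\alpha$ of $\Sigma_\alpha$ makes the following
diagram commute.
\[
\begin{CD}
\Sigma_\alpha @>\Phi_\alpha>> \Sigma_\alpha\\
@V\pi_\alpha VV @VV\pi_\alpha V\\
\Omega_\alpha @>\cT_\alpha>> \Omega_\alpha
\end{CD}
\]
\end{enumerate}
\end{Thm}

Composing $\pi_\alpha$ with the projection to the first coordinate gives the
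following.

\begin{Cor}
Each $T_\alpha$ with $\alpha\in(0,1]$ is a factor of a first return map of the
geodesic flow on $T^1\mathcal M$.
\end{Cor}

Our cross section is that of \cite{AS13}, which adapts Arnoux's section
\cite{Ar} for the Gauss map. A matrix computation shows that $\cT_\alpha$ lifts
to \emph{some} return map of the flow. The difficulty is to show that no return
is skipped. In \cite{AS13} this is done by checking that the lift and the first
return map have the same entropy. That argument uses \eqref{e:entropy},
Abramov's formula and the entropy of the geodesic flow. In turn,
\eqref{e:entropy} is proved in \cite{KSS} by rewriting $\alpha$-expansions as
regular ones and comparing induced systems.

We argue as follows. An orbit of the lift cannot skip a return at which the
geodesic enters deep into the cusp: if it did, a lattice of covolume one would
contain two independent vectors with determinant less than one in absolute
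value (Lemma~\ref{l:key}). Almost every geodesic has such returns in its
distant past. Any two returns therefore descend from a common earlier one, so
they lie on a single orbit of the lift.

We assume no result of \cite{AS13} or \cite{KSS}, and the few facts needed about
$\Omega_\alpha$ are proved in Lemma~\ref{l:domain}. The construction uses
neither entropy nor ergodicity. Entropy appears only at the end, where Rohlin's
formula turns the volume of $T^1\mathcal M$ into \eqref{e:entropy}.

\medskip

The link between continued fractions and the modular surface goes back to
Artin; see Series \cite{Se} and the overview \cite{AS26}. The entropy criterion
for first returns was put in a general form in \cite{AS14}, and it is the
method used in the recent papers \cite{CKS,Sch}. Dajani, Kraaikamp and
Sanderson \cite{DKS} give another description of the natural extension of
$T_\alpha$, by inducing the natural extension of the Farey map.

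Several of our ingredients are known. Lemmas~\ref{l:haar} and~\ref{l:basic}
are essentially the computations of \cite[\S\S3,\,5]{AS13}, written in terms of
lattices. Up to null sets, the conclusions of Lemma~\ref{l:domain} are in
\cite{KSS}; for compactness arguments of the kind used there, see also
\cite{AS19}. Lemma~\ref{l:key} is a dynamical form of Legendre's theorem that
very good rational approximations are convergents. Legendre constants for
$\alpha$-continued fractions are studied by Nakada \cite{Na10} and Natsui
\cite{Nat}, and \cite{Na10} uses such constants to find the entropy of the
Rosen maps. Katok and Ugarcovici \cite{KU} deduce from a cross section that
equivalent numbers almost always have $(a,b)$-expansions with a common tail; our
reasoning runs in the opposite direction. Starting two orbits early enough that
they must merge is reminiscent of coupling from the past \cite{PW}. The
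contribution here is the use of Lemma~\ref{l:key} to obtain the first return
property directly.

\section{Background}\label{s:back}

We fix $\alpha\in(0,1]$ and usually omit it from the notation.

\subsection{$\alpha$-continued fractions}
Let $I=[\alpha-1,\alpha]$. For nonzero $x\in I$ and $y\in[0,1]$, let
$\varepsilon=\varepsilon(x)$ be the sign of $x$, and set
\[
d=d(x)=\Big\lfloor \frac1{|x|}+1-\alpha\Big\rfloor,\qquad
T(x)=\frac1{|x|}-d,\qquad
\cT(x,y)=\Big(T(x),\frac1{d+\varepsilon y}\Big).
\]
Also set $T(0)=0$ and $\cT(0,y)=(0,0)$. We have $d\ge1$, and when $x<0$ we have
$d\ge\lfloor (1-\alpha)^{-1}+(1-\alpha)\rfloor\ge2$. So $\cT$ maps
$I\times[0,1]$ to itself. The domain $\Omega=\Omega_\alpha$ is the closure of
\[
O=\{\cT^n(x,0)\mid x\in I,\ n\ge0\}.
\]
On $I\times[0,1]$ we have
\begin{equation}\label{e:bound}
1+xy\ge\alpha .
\end{equation}

For irrational $x\in I$, put
\[
\tau(x)=\log|T'(x)|=-2\log|x|>0,\qquad t_n(x)=\sum_{k=0}^{n-1}\tau(T^kx).
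\]
The product $|x\,T(x)|$ is at most $\max(\alpha,1-\alpha)$ if $\alpha<1$, and at
most $1/2$ if $\alpha=1$. Hence
\begin{equation}\label{e:times}
t_n(x)\to\infty\quad\text{as }n\to\infty,\text{ uniformly in }x.
\end{equation}

\subsection{The geodesic flow}
We identify $T^1\mathcal M=\SL_2(\Z)\backslash\SL_2(\R)$ with the space $X$ of
lattices of covolume one in $\R^2$, a matrix giving the lattice spanned by its
rows. The geodesic flow is $\Lambda\mapsto\Lambda g_t$, where
$g_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Liouville measure comes from Haar
measure on $\SL_2(\R)$, which is both left and right invariant. The coordinates
of a vector $w$ are written $w_1,w_2$.

A \emph{cross section} is a Borel set $\Sigma\subset X$, transverse to the flow,
that almost every orbit visits at a discrete set of times unbounded in both
directions. Its \emph{transverse measure} $\lambda$ is characterized as follows:
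the map $(\Lambda,t)\mapsto\Lambda g_t$, for $\Lambda\in\Sigma$ and $t\ge0$ less
than the return time of $\Lambda$, sends $\lambda\times dt$ to Liouville
measure. The first return map preserves $\lambda$; see \cite{Am}.

\subsection{Two classical tools}\label{ss:tools}
Let $W$ be the set of irrational numbers whose regular partial quotients are
unbounded. It has full Lebesgue measure, and for each $\theta\in W$ there are
coprime pairs $(p,q)$ with $q\to\infty$ and $q\,|q\theta-p|\to0$; see
\cite{Kh}. It is invariant under the fractional linear action of
$\mathrm{GL}_2(\Z)$, because equivalent irrationals have the same tail of
partial quotients \cite[Theorem~175]{HW}.

We also use \emph{Rohlin's formula} \cite[\S9.7]{VO}. Let a Borel map $f$ of an
interval preserve a probability measure $\nu$. Suppose that $f$ is injective on
each atom of a countable partition that has finite entropy and is a one-sided
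generator. Then $h_\nu(f)=\int\log J\,d\nu$, where the Jacobian $J$ is defined
by $\nu(fA)=\int_AJ\,d\nu$ for Borel sets $A$ contained in an atom.

\section{Liouville measure in coordinates}

For $z=(x,y,\sigma)$ with $1+xy>0$ and $\sigma=\pm1$, put
$\eta=\eta(x,y)=y/(1+xy)$, so that $1-x\eta=1/(1+xy)$. Define
\[
u(z)=(\sigma,\ \eta),\qquad v(z)=\Big(-\sigma x,\ \frac1{1+xy}\Big),\qquad
L(z)=\Z\,u(z)+\Z\,v(z).
\]
Since $\det(u(z),v(z))=\sigma$, the lattice $L(z)$ belongs to $X$.

\begin{Lem}\label{l:haar}
There is a constant multiple $m$ of Liouville measure such that, for each
$\sigma$, the map $(x,y,t)\mapsto L(x,y,\sigma)g_t$ is a local diffeomorphism
under which $m$ pulls back to $d\mu\,dt$.
\end{Lem}

\begin{proof}
For $\sigma=1$, the lattice $L(z)g_t$ is spanned by the rows of
\[
\begin{pmatrix}1&0\\-x&1\end{pmatrix}
\begin{pmatrix}1&\eta\\0&1\end{pmatrix}g_t .
\]
Here $(x,\eta,t)\in\R^3$ are coordinates on the elements of $\SL_2(\R)$ with
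positive upper left entry. Left multiplication by a lower unipotent matrix
translates $x$. Right multiplication by a positive diagonal matrix translates
$t$, and by an upper unipotent matrix it replaces $\eta$ with $\eta+ce^t$ for a
constant $c$. Together these maps act transitively, and they preserve both Haar
measure and $dx\,d\eta\,dt$. So the two measures are proportional, and
$dx\,d\eta=d\mu$. The case $\sigma=-1$ follows on applying the reflection
$(w_1,w_2)\mapsto(-w_1,w_2)$, which preserves Liouville measure and commutes
with the flow.
\end{proof}

\section{The cross section}

\subsection{Lifting the planar map}
To avoid the endpoints of cylinders we discard the countable field
$K=\Q(\alpha)$. Let
\[
P=(I\setminus K)\times[0,1]\times\{\pm1\},\qquad
\Phi(x,y,\sigma)=\big(\cT(x,y),\,-\varepsilon(x)\sigma\big).
\]
Then $\Phi$ maps $P$ to itself. We regard $\tau$ and $t_n$ as functions on $P$.
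Call a lattice \emph{admissible} if the first coordinates of a basis are
linearly independent over $K$. This does not depend on the basis, is preserved
by the flow, and holds for $L(z)$ when $z\in P$.

\begin{Lem}\label{l:basic}
\leavevmode
\begin{enumerate}
\item[(a)] For $z\in P$ we have $u(\Phi z)=v(z)g_{\tau(z)}$ and
$L(\Phi z)=L(z)g_{\tau(z)}$.
\item[(b)] If $z=(x,y,\sigma)$ and $z'$ are in $P$, with $y>0$ and $L(z')=L(z)$,
then $z'=z$.
\item[(c)] If an admissible lattice has a primitive vector $(\sigma,\eta)$ with
$\sigma=\pm1$ and $0\le\eta\le\alpha/4$, then it equals $L(z)$ for some $z\in P$
with $u(z)=(\sigma,\eta)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) We have $g_{\tau(z)}=\operatorname{diag}(1/|x|,|x|)$, and
$(x',y')=\cT(x,y)$ satisfies
\[
\frac1{1+x'y'}=\frac{|x|\,(d+\varepsilon y)}{1+xy},\qquad
\frac{y'}{1+x'y'}=\frac{|x|}{1+xy}.
\]
Therefore $u(\Phi z)=v(z)g_{\tau(z)}$ and
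$v(\Phi z)=(\varepsilon\,u(z)+d\,v(z))g_{\tau(z)}$.

(b) Since $x$ is irrational, a vector of $L(z)$ is determined by its first
coordinate. Thus $u(z')=\pm u(z)$, and the second coordinates force the plus
sign. So $z$ and $z'$ have the same $\sigma$ and $\eta$. Comparing determinants
gives $v(z')-v(z)\in\Z\,u(z)$, whence $x'-x\in\Z$. As $x$ is not an endpoint of
$I$, we get $x'=x$, and then $y'=y$.

(c) Complete $u=(\sigma,\eta)$ to a basis $u,v$ of determinant $\sigma$. After
adding a multiple of $u$ to $v$, we have $v=(-\sigma x,1-x\eta)$ with $x\in I$.
Admissibility gives $x\notin K$. Take $y=\eta/(1-x\eta)$, which lies in
$[0,1/3]$.
\end{proof}

\subsection{Definition and main result}
Let $\cG\subset X$ be the set of admissible lattices with a basis $a,b$ such
that $a_2/b_2\in W$. This condition too is independent of the basis and
preserved by the flow. The ratios $a_1/b_1$ and $a_2/b_2$ are submersions where
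they are defined, so $\cG$ has full measure. For $z=(x,y,\sigma)\in P$, we have
$L(z)\in\cG$ exactly when $y\in W$. Define
\[
\Omega^*=\{(x,y)\in\Omega\mid x\notin K,\ y\in W\},\qquad
S=\Omega^*\times\{\pm1\},\qquad \Sigma=\Sigma_\alpha=L(S).
\]
Note that $\mu(\Omega\setminus\Omega^*)=0$. By Lemma~\ref{l:basic}(b), the
continuous map $L$ is injective on the Borel set $S$, so it is a Borel
isomorphism onto $\Sigma$. By Lemma~\ref{l:haar}, $\Sigma$ is transverse to the
flow.

\begin{Thm}\label{t:first}
The set $\Sigma$ is a cross section, met by every orbit in $\cG$. For every
$z\in S$, the first return of $L(z)$ to $\Sigma$ is $L(\Phi z)$, and it occurs
at time $\tau(z)$.
\end{Thm}

\section{First return map}

\subsection{Deep points are never skipped}
Call a point $(x,y,\sigma)\in P$ \emph{deep} if $0<\eta(x,y)\le\alpha/4$. Define
$s>0$ by $e^{s/2}=2/\alpha$.

\begin{Lem}\label{l:key}
Let $z\in P$, let $z^*$ be deep, and suppose that $L(z)g_t=L(z^*)$ with $t>s$.
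Then $z^*=\Phi^kz$ and $t=t_k(z)$ for some $k\ge1$.
\end{Lem}

\begin{proof}
Write $t_n=t_n(z)$. By \eqref{e:times} there is $k\ge1$ with
$t_{k-1}<t-s\le t_k$. By Lemma~\ref{l:basic}(a),
\[
w:=u(\Phi^kz)\,g_{t-t_k}=v(\Phi^{k-1}z)\,g_{t-t_{k-1}}
\]
is a primitive vector of $L(z^*)$. The first expression, and the second together
with \eqref{e:bound}, give respectively
\[
|w_1|=e^{(t-t_k)/2}\le\frac2\alpha,\qquad
0<w_2\le\frac1\alpha\,e^{-(t-t_{k-1})/2}<\frac12 .
\]
As $z^*$ is deep,
\[
|\det(w,u(z^*))|<\frac2\alpha\cdot\frac\alpha4+\frac12=1 .
\]
This determinant is an integer, so it is zero. Both vectors are primitive and
have positive second coordinate, so $w=u(z^*)$. Then $|w_1|=1$, which means
$t=t_k$. Hence $L(\Phi^kz)=L(z^*)$, and Lemma~\ref{l:basic}(b) gives
$\Phi^kz=z^*$.
\end{proof}

\subsection{The planar domain}

\begin{Lem}\label{l:domain}
\leavevmode
\begin{enumerate}
\item[(a)] $\cT(\Omega^*)=\Omega^*$, and hence $\Phi(S)=S$.
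\item[(b)] $\Omega$ contains every $(x,y)\in I\times[0,1]$ with
$\eta(x,y)\le\alpha/4$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Each branch of $\cT$ acts on $x$ and on $y$ by elements of
$\mathrm{GL}_2(\Z)$, so it and its inverse preserve the conditions $x\notin K$
and $y\in W$. The map $\cT$ is continuous at points with $x\notin K$, and
$\cT(O)\subset O$. Thus $\cT(\Omega^*)\subset\Omega^*$.

Now let $(x',y')\in\Omega^*$. Since $y'>0$, this point is a limit of points
$\cT(x_j,y_j)$ with $(x_j,y_j)\in O$ and $x_j\ne0$, and the digits $d(x_j)$ are
bounded. Pass to a subsequence on which $\varepsilon(x_j)=\varepsilon$ and
$d(x_j)=d$ are constant and $(x_j,y_j)$ converges to some $(x,y)\in\Omega$. Then
\[
x=\frac{\varepsilon}{d+x'},\qquad y'=\frac1{d+\varepsilon y},
\]
so $(x,y)\in\Omega^*$. Because $\alpha-1<x'<\alpha$, the point $x$ has sign
$\varepsilon$ and digit $d$. Thus $\cT(x,y)=(x',y')$.

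(b) Since $\Omega$ is closed, we may assume that $x\notin K$ and that $y=p/q$
with $p,q$ coprime positive integers. Then $z^*=(x,y,1)$ is deep, and $L(z^*)$
has the primitive vector
\[
q\,u(z^*)-p\,v(z^*)=(q+px,\,0),\qquad\text{where}\quad
q+px=\frac p{\eta(x,y)}\ge\frac4\alpha .
\]
Define $t>s$ by $e^{t/2}=q+px$. The lattice $L(z^*)g_{-t}$ has the primitive
vector $(1,0)$, so by Lemma~\ref{l:basic}(c) it equals $L(x_0,0,1)$ for some
$x_0\in I\setminus K$. By Lemma~\ref{l:key}, $(x,y)=\cT^k(x_0,0)\in O$ for some
$k$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:first}}
Let $\Lambda\in\cG$. We first find deep points in its past. Take a basis $a,b$,
let $\theta=a_2/b_2\in W$, and take pairs $(p,q)$ as in
Subsection~\ref{ss:tools}. With a suitable choice of signs, the primitive
vectors $w=\pm(qa-pb)$ satisfy $0<w_2=o(1/q)$ and $w_1=O(q)$. Thus
$w_1w_2\to0$, and $|w_1|\to\infty$ because $\Lambda$ is discrete. For
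$e^{t/2}=|w_1|$ we have $wg_{-t}=(\pm1,|w_1|w_2)$. So Lemma~\ref{l:basic}(c)
gives arbitrarily large $t$ for which
\[
\Lambda g_{-t}=L(z^*)\quad\text{with $z^*$ deep.}
\]

Fix one such $z^*$. It lies in $S$, by Lemma~\ref{l:domain}(b) and the
invariance of $\cG$. By Lemmas~\ref{l:basic}(a) and~\ref{l:domain}(a), the orbit
of $L(z^*)$ visits $\Sigma$ at the points $L(\Phi^nz^*)$, at the times
$t_n(z^*)$. We claim that it makes no other visit at a positive time.

Suppose that $L(z^*)g_r=L(z)$ with $r>0$ and $z\in S$. By
Lemma~\ref{l:domain}(a) and \eqref{e:times}, we can write $z=\Phi^Nz_0$ with
$z_0\in S$ and $t_N(z_0)>r+s$. Then $L(z_0)g_{t_N(z_0)-r}=L(z^*)$, so
Lemma~\ref{l:key} gives $k$ with
\[
z^*=\Phi^kz_0,\qquad t_k(z_0)=t_N(z_0)-r .
\]
Hence $k<N$, $z=\Phi^{N-k}z^*$ and $r=t_{N-k}(z^*)$. This proves the claim.

Since $z^*$ can be taken arbitrarily far in the past, the claim describes all
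visits of the orbit of $\Lambda$ to $\Sigma$. Their times are discrete and
unbounded in both directions, and the visit following $L(z)$ is $L(\Phi z)$,
after time $\tau(z)$. \qed

\section{Measure and entropy}

We now deduce Theorem~\ref{t:main}.

\subsection{The transverse measure}
By Theorem~\ref{t:first}, the map $(z,t)\mapsto L(z)g_t$ is a bijection from
$\{(z,t)\mid z\in S,\ 0\le t<\tau(z)\}$ onto $\cG$. By Lemma~\ref{l:haar}, the
transverse measure induced by $m$ is therefore $\mu$ on each of the two sheets
of $S$. Since $d\mu=dx\,d\eta$, Lemma~\ref{l:domain}(b) and \eqref{e:bound} show
that
\begin{equation}\label{e:fiber}
\frac\alpha4\le\int_{\{y\mid(x,y)\in\Omega\}}\frac{dy}{(1+xy)^2}\le\frac1\alpha
\qquad(x\in I).
\end{equation}
In particular $0<\mu(\Omega)<\infty$.

Define $\pi_\alpha(L(x,y,\sigma))=(x,y)$. This map is exactly two-to-one from
$\Sigma$ onto $\Omega^*$, and it sends the normalized transverse measure to
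$\mu_\alpha$. This is property (1). Property (2) follows from
Theorem~\ref{t:first} and the definition of $\Phi$. Consequently $\cT$ preserves
$\mu_\alpha$, and $T$ preserves its marginal $\nu$.

\subsection{The entropy formula}
The same bijection gives $m(X)=2\int_{\Omega_\alpha}\tau\,d\mu$. The left side
does not involve $\alpha$, so we may evaluate the integral at $\alpha=1$. There
$\Omega_1=[0,1]^2$, because $\cT_1^n$ sends $([0;a_1,\dots,a_n+x],0)$ to
$(x,[0;a_n,\dots,a_1])$ for $0<x<1$. Thus, for every $\alpha$,
\begin{equation}\label{e:volume}
\int_{\Omega_\alpha}\tau\,d\mu=\int_0^1\frac{-2\log x}{1+x}\,dx=\frac{\pi^2}6 .
\end{equation}

By \eqref{e:fiber}, the density $\rho$ of $\nu$ lies between two positive
constants. Partition $I$ according to the value of $(\varepsilon,d)$. The map
$T$ is injective on each atom. The atoms have measure $O(d^{-2})$, so the
partition has finite entropy. It is a generator, since $|(T^n)'|=e^{t_n}$ and
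\eqref{e:times} force the lengths of the cylinders of rank $n$ to tend to zero.
The Jacobian is $J=|T'|\,(\rho\circ T)/\rho$. As $\log\rho$ is bounded and $\nu$
is invariant, Rohlin's formula and \eqref{e:volume} give
\[
h(T_\alpha)=\int_I\log|T'|\,d\nu=\int_{\Omega_\alpha}\tau\,d\mu_\alpha
=\frac{\pi^2}{6\,\mu(\Omega_\alpha)} .
\]
This completes the proof of Theorem~\ref{t:main}. \qed

\section{Additional remarks}

\subsection{The section of Arnoux and Schmidt}
The matrices $A_{-1}(x,\eta)$ and $A_{+1}(x,\eta)$ of \cite{AS13} have rows
$u,v$ for $\sigma=1$, and $v,u$ for $\sigma=-1$, respectively. So $\Sigma_\alpha$
is the intersection of their cross section with the invariant set $\cG$.
Theorem~\ref{t:first} thus recovers their formula for the first return map, and
names an explicit set of full measure on which it holds.

\subsection{The natural extension}
We did not use the fact, proved in \cite{KSS}, that $\cT$ is a natural extension
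of $T$. It also follows from the above. The first return map is a bijection of
$\Sigma$, so $\cT$ is a bijection of $\Omega^*$. It acts on $\eta$ by
$\eta\mapsto|x|(1-x\eta)$, which contracts by the factor $x^2=e^{-\tau(x)}$.
Since $0\le\eta\le1/\alpha$, it follows from \eqref{e:times} that a point of
$\Omega^*$ is determined by the first coordinates along its backward orbit. This
is the minimality that characterizes the natural extension.

\end{document}
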